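\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Cross}{\mathsf{Cross}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\subparagraph*{#1}}
\title{Shaving a Logarithm off Dynamic Time Warping}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We compute the exact Dynamic Time Warping distance of two sequences of $n$ points in $\R^d$ in $O(n^2/\log^{1-\eps} n)$ expected time, for every fixed $d$ and $\eps>0$ and every piecewise polynomial cost function. For the standard squared Euclidean cost this is, to our knowledge, the first $o(n^2)$ time algorithm. For polyhedral norms the time is $O(n^2(\log\log n)^3/\log n)$, where the best previous bound was $O(n^2/\log\log n)$.
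\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW)~\cite{Vin68,SC78} compares two time series while allowing each of them to slow down locally. It is a basic tool in speech processing and in time series mining, where the samples are real numbers or vectors and two samples are usually compared by their squared Euclidean distance (see e.g.~\cite{UCR}).

We refer to the samples as \emph{letters}. A \emph{warping} of a sequence repeats each of its letters one or more times.

\begin{definition}[Dynamic Time Warping]
Let $S$ and $T$ be sequences of letters from $\R^d$, and let $\delta:\R^d\times\R^d\to\R$ be a cost function. Then
\[
\DTW(S,T)=\min_{S',T'}\ \sum_{i}\delta(S'[i],T'[i]),
\]
where $S'$ is a warping of $S$, and $T'$ is a warping of $T$ of the same length.
\end{definition}

Throughout, $N=|S|$, $M=|T|$ and $n=\min\{N,M\}$. Vintsyuk's dynamic program~\cite{Vin68} from 1968 takes $O(NM)$ time. The Strong Exponential Time Hypothesis (SETH) rules out a polynomial improvement~\cite{ABV15,BK15}, so the question for general inputs is how large a subpolynomial factor can be saved.

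Much of the work on exact DTW has therefore gone into restricted inputs. Boneh, Golan, Mozes and Weimann~\cite{BGMW} gave an algorithm whose running time is, up to logarithmic factors, the product of the numbers of runs of equal letters in $S$ and in $T$. Kuszmaul~\cite{Kus19} gave an $O((N+M)k)$ time algorithm for normalized metric costs and distance at most $k$, and this was recently shown to be conditionally optimal~\cite{BGK26}. Neither bound helps on real-valued series that have no runs and are far apart.

For such series the only improvement we know of is due to Gold and Sharir~\cite{GS18}. For $N=M$ they obtain $O(n^2/\log\log n)$ time when $\delta$ is given by a polyhedral norm, such as $|a-b|$, $\ell_1$ or $\ell_\infty$. Their method does not cover the squared Euclidean cost, even for $d=1$. In this paper we save almost a full logarithmic factor, both for polyhedral norms and for the squared Euclidean cost.

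\para{Prior work on DTW.}
The dynamic program is a shortest path computation in a grid. We define the grid with a separate cost function for each direction, since this generality is free.

\begin{definition}[The Alignment Graph]
The alignment graph of $S$ and $T$ has vertex set $[0\ldots N]\times[0\ldots M]$. A vertex $(i,j)$ with $i,j\ge1$ is entered from $(i-1,j)$, from $(i,j-1)$ and from $(i-1,j-1)$. These edges have weights $\delta_v(S[i],T[j])$, $\delta_h(S[i],T[j])$ and $\delta_d(S[i],T[j])$, respectively.
\end{definition}

Given \emph{boundary values} $\val(\cdot)$ on row $0$ and column $0$, every other vertex $v$ gets the value
\begin{equation}\label{eq:rec}
\val(v)=\min_{u\to v}\big(\val(u)+\mathrm{weight}(u\to v)\big).
\end{equation}
If $\delta_v=\delta_h=\delta_d=\delta$, $\val(0,0)=0$ and all other boundary values are $\infty$, then $\val(N,M)=\DTW(S,T)$.

The algorithms of~\cite{BGMW} and~\cite{GS18} both cut the grid into blocks and compute values only on block boundaries. In~\cite{BGMW} a block is a pair of runs, so its shortest paths have a closed form. In~\cite{GS18} the blocks are squares of side $\Theta(\log\log n)$, and their shortest paths are found in advance. This uses the fact that, for a polyhedral norm, the weight of a path is a quantity that depends on $S$ plus a quantity that depends on $T$. Comparing two paths then amounts to comparing a number computed from $S$ with a number computed from $T$. The product terms $S[i]\cdot T[j]$ of the squared cost destroy this separation.

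\para{Prior work on edit distance.}
For edit distance over a constant alphabet, logarithmic savings have been known since Masek and Paterson~\cite{MP80}. Crochemore, Landau and Ziv-Ukelson~\cite{CLZ03} obtained $O(n^2/\log n)$ time for arbitrary real weights. These algorithms rely on the fact that short substrings repeat, which fails when the letters are real numbers. For the Fr\'echet distance, which replaces the sum in DTW by a maximum, Chan and Hair~\cite{CH26} recently shaved two logarithmic factors. On the other side, shaving arbitrarily many logarithmic factors from edit distance would imply new circuit lower bounds~\cite{AHVW16}.

\para{Our result and techniques.}
We handle the following cost functions.

\begin{definition}[Piecewise Polynomial Cost]
A cost function $\delta$ is \emph{piecewise polynomial} if it is described by a list of \emph{test} polynomials in $(a,b)$ and, for each vector of signs in $\{-,0,+\}$, a polynomial called a \emph{piece}. The value $\delta(a,b)$ is the value at $(a,b)$ of the piece selected by the signs of the tests at $(a,b)$. The cost is \emph{separable} if every piece has the form $f(a)+f'(b)$.
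\end{definition}

The dimension $d$ and the number and degrees of the polynomials are constants. Their coefficients are arbitrary reals. Examples include $\|a-b\|_p^p$ for every integer $p\geq 1$, and truncations such as $\min\{\|a-b\|_2^2,1\}$. Polyhedral norms give separable costs. We work on the real RAM, with arithmetic operations and comparisons on reals, $O(\log(N+M))$-bit integer registers, and access to random integers.

\begin{theorem}\label{t:main}
Let $\delta$ be piecewise polynomial and fix $\eps>0$. Then $\DTW(S,T)$ can be computed exactly in $O(NM/\log^{1-\eps}n)$ expected time. If $\delta$ is separable, the expected time is $O(NM(\log\log n)^3/\log n)$. The output is always correct.
\end{theorem}

The same bounds hold for every recurrence of the form~\eqref{eq:rec} with piecewise polynomial costs, and in particular for geometric edit distance under such costs. The theorem does not cover the unsquared Euclidean norm in dimension $d\ge2$. The constants are large, and we make no claim of practicality.

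In \cref{sec:reduction} we reduce the problem to the following operation, with $g=\Theta(\log n/(\log\log n)^2)$.

\begin{definition}[Strip Operation]
The $k$'th \emph{strip} consists of rows $(k-1)g,\ldots,kg$ of the alignment graph. The operation $\Cross(k)$ receives real values for the first row and first column of the strip. It returns the values that~\eqref{eq:rec} gives to its last row and last column.
\end{definition}

Our main technical result, proved in \cref{sec:strips,sec:classes}, is that a strip can be crossed in time almost proportional to its length rather than to its area.

\begin{theorem}\label{t:strips}
Let $\delta_v,\delta_h,\delta_d$ be piecewise polynomial and fix $\eps>0$. There is a constant $c$ for which the following holds. Let $g\ge2$ be a power of two such that $g$ divides $N$, $g^3$ divides $M$, and $c\,g\log^2 g\le\log n$. Then performing $\Cross(1),\ldots,\Cross(N/g)$ takes $O((N/g)\cdot Mg^{\eps}\log g)$ expected time in total, including preprocessing. For separable costs the factor $g^\eps$ can be omitted.
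\end{theorem}

The proof has three ingredients.

The first is a substitute for repeated substrings. A length-$g$ substring of $T$ is a point in a space of dimension $O(g)$, and a comparison between two paths is a hyperplane in that space. There are exponentially many paths, but a parallel shortest path algorithm compares only $g^{O(1)}$ of them, in $O(\log g)$ rounds. We refine a partition of the points once per round. This divides the substrings into at most $\sqrt n$ classes such that, in most strips, all members of a class have the same shortest paths. For separable costs this already proves the theorem.

For the squared cost it does not, because knowing a path does not reveal its weight. A block needs the weights of about $g$ paths, each of which is a sum of about $g$ products, so nothing is saved. Our second ingredient evaluates these sums in batches. Blocks that lie in the same strip, belong to the same class and ask for the same paths all apply the same matrix to different vectors. Rectangular matrix multiplication does this in $g^{1+\eps}$ time per block.

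However, the blocks of a strip are not available at the same time. The paths needed by a block depend on the values produced by the block to its left. Our third ingredient breaks this chain. We cut the strip into long segments and classify a second time, now classifying the substrings of $S$. The dimension of this classification depends only on the height of a segment and not on its length. It gives the distances from the left side to the right side of each segment cheaply, which allows us to process all segments of a strip side by side.

Several standard ideas enter the proof. Crossing a block by monotone matrix searching goes back to~\cite{AKMSW87,AALM90}. The triangulation in \cref{sec:classes} is the one used for point location by Clarkson~\cite{Cla88} and Meiser~\cite{Mei93}, and we analyze it with the sampling argument of G\"artner and Welzl~\cite{GW01}. Geometric partitions in nearly logarithmic dimension were used by Chan~\cite{Cha10} to shave logarithms from all-pairs shortest paths. Simulating a parallel algorithm round by round follows Megiddo~\cite{Meg83}, and our treatment of segments resembles parallel prefix computation~\cite{LF80}.

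\section{DTW via Strip Operations}\label{sec:reduction}

In this section we derive \cref{t:main} from \cref{t:strips}, and introduce the notation used later.

\para{Rectangles in the alignment graph.}
A \emph{rectangle} is a vertex set $[i_1\ldots i_2]\times[j_1\ldots j_2]$ with $i_1<i_2$ and $j_1<j_2$. Its \emph{inputs} are the vertices of its first row and first column. Its \emph{outputs} are the other vertices of its last row and last column. Its edges are those entering its non-input vertices, so their weights depend only on $S[i_1+1\ldots i_2]$ and $T[j_1+1\ldots j_2]$. We write $\dist(u,v)$ for the distance from $u$ to $v$ along these edges. If the inputs $u$ have values $x_u$, then~\eqref{eq:rec} gives an output $v$ the value
\begin{equation}\label{eq:io}
\min_{u}\big(x_u+\dist(u,v)\big).
\end{equation}

A \emph{block} is a rectangle with $i_2-i_1=j_2-j_1=g$. We number its inputs $u_1,\ldots,u_{2g+1}$, going up the first column and then right along the first row. We number its outputs $v_1,\ldots,v_{2g-1}$, going right along the last row and then up the last column.

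Suppose that the input values in the first row are finite. The other input values may be $\infty$. Every output is reachable from the first row, so every output value is finite. Let $\opt(k)$ be the smallest index $a$ such that $u_a$ attains the minimum in~\eqref{eq:io} for $v_k$. The following standard fact is proved in the appendix.

\begin{lemma}\label{l:monotone}
The function $\opt$ is non-decreasing.
\end{lemma}

We prove \cref{t:main} in a more general form.

\begin{theorem}\label{t:general}
For piecewise polynomial $\delta_v,\delta_h,\delta_d$ and arbitrary real boundary values, the values of the last row and last column of the alignment graph can be computed within the bounds of \cref{t:main}.
\end{theorem}
\begin{proof}
For $n$ below a suitable constant we use~\eqref{eq:rec}. Otherwise, let $g$ be the largest power of two with $c\,g\log^2g\le\log(n/2)$, so $g=\Theta(\log n/(\log\log n)^2)$.

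Round $N$ down to a multiple of $g$ and $M$ down to a multiple of $g^3$. Both remain at least $n/2$. Apply \cref{t:strips} with $\eps/2$ to the trimmed graph, passing the last row of each strip to the next one. The expected time is $O(NMg^{\eps/2-1}\log g)=O(NM/\log^{1-\eps}n)$. For separable costs it is $O(NM\log g/g)=O(NM(\log\log n)^3/\log n)$.

Finally, fill in the removed rows and columns using~\eqref{eq:rec}. This takes $O(gM+g^3N)=O(NMg^3/n)$ time.
\end{proof}

\begin{proof}[Proof of \cref{t:main}]
From the largest absolute coordinate in $S$ and $T$ we obtain, in linear time, a bound $W$ on the absolute value of every edge weight. Give $(0,0)$ the value $0$, and give every other boundary vertex the value $B=2(N+M)W+1$. A path has at most $N+M$ edges, so the minimum at $(N,M)$ is attained by a path from $(0,0)$. Hence \cref{t:general} returns $\DTW(S,T)$.
\end{proof}

In applications the path is often confined to a band around the diagonal~\cite{SC78}. The saving carries over.

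\begin{corollary}
Let $N=M$, let $2\le w\le N$, and let $\delta\ge0$ be piecewise polynomial. The DTW distance restricted to the vertices with $|i-j|\le w$ can be computed in $O(Nw/\log^{1-\eps}w)$ expected time.
\end{corollary}
\begin{proof}
Append to each letter its position, and change the cost to $B$ whenever $(i-j)^2>w^2$. The new cost is piecewise polynomial. Tile the graph with squares of side $w$, truncated at the border. Only $O(N/w)$ squares have a non-input vertex in the band. Apply \cref{t:general} to these squares in row-major order, using the value $B$ for any input that belongs to a skipped square. Every path in the band is accounted for. Any path that leaves the band, or starts at a vertex of value $B$, has value at least $B$ and is therefore not optimal.
\end{proof}

\section{Implementing the Strip Operations}\label{sec:strips}

In this section we prove \cref{t:strips}. We choose $c$ so large that every quantity of the form $2^{O(g\log^2g)}$ below is at most $\sqrt n$. In particular, $M/g^3\ge\sqrt n$.

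For a letter $a$, let $\mu(a)$ be the vector of all monomials in the coordinates of $a$, including the constant $1$, up to the largest degree of a test or a piece. For a sequence $X$ of length $g$, let
\[
z(X)=\big(\mu(X[1]),\ldots,\mu(X[g])\big)\in\R^D,\qquad D=O(g).
\]
When one letter is fixed, each test and each piece is a linear function of $\mu$ of the other letter.

A \emph{labeled path} is a path in which every edge is labeled by a piece of its cost function. Its \emph{weight} is the sum of these pieces, each evaluated at the two letters of its edge. The labels are \emph{correct} if they are the pieces selected by the tests, in which case this is the true weight of the path. Consider the rectangle spanned by $X$ and by another sequence $Y$. Once $Y$ is fixed, the weight of a labeled path is a linear function of $z(X)$.

We will use the following data structure, which is constructed in \cref{sec:classes}.

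\begin{lemma}[Classification Data Structure]\label{l:classes}
Let $X_1,\ldots,X_p$ be sequences of length $g$, and let $Y_1,\ldots,Y_q$ be sequences of length at most $g^3$. Either the $X_i$ label rows and the $Y_j$ label columns, or vice versa. A randomized algorithm running in $(p+q)2^{O(g\log^2g)}$ time partitions the $X_i$ into $2^{O(g\log^2 g)}$ \emph{classes}. For each class $C$ and each $j$, it either \emph{fails} or outputs a \emph{table}, with the following guarantees.
\begin{enumerate}
\item For each input $u$ and each output $v$ reachable from $u$, the table holds a labeled path from $u$ to $v$, together with the coefficients of its weight as a linear function of $z(X)$. For every $X\in C$, this path is correctly labeled and shortest in the rectangle spanned by $X$ and $Y_j$.
\item The expected number of pairs $(i,j)$ such that the algorithm fails on $j$ and the class of $X_i$ is at most $pq/g$.
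\end{enumerate}
\end{lemma}

Tile the graph with blocks. In preprocessing, we apply \cref{l:classes} with the $M/g$ length-$g$ substrings of $T$ that span the blocks as the $X_i$, and the $N/g$ substrings of $S$ that span the strips as the $Y_j$. This takes $O((N+M)\sqrt n)=O(NM/g)$ time.

Each block now either has a table or has failed. We always cross a failed block using~\eqref{eq:rec}, in $O(g^2)$ time. The expected number of failed blocks is at most $NM/g^3$, and each block will be crossed at most twice. Failed blocks therefore cost $O(NM/g)$ expected time in total, and we ignore them from now on.

\subsection{A Warmup: Separable Costs}

Crossing a block requires only a few of its distances. We will later need that the set of requested distances has a short description.

\begin{lemma}\label{l:rounds}
Given the input values of a block, finite in its first row, its output values can be computed in $\log(2g)$ rounds. In each round we request at most $3g$ distances $\dist(u_a,v_k)$ and spend $O(g)$ further time. The set of requested pairs $(a,k)$ is determined by the number of the round and by a \emph{key} of $3g$ bits, which is computed in $O(g)$ time.
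\end{lemma}
\begin{proof}
Set $\opt(0)=1$ and $\opt(2g)=2g+1$. In round $r$, let $\sigma=2g/2^r$. At the start of the round $\opt$ is known at all multiples of $2\sigma$. For every odd multiple $k$ of $\sigma$ with $k<2g$, we request $\dist(u_a,v_k)$ for all $a\in[\opt(k-\sigma)\ldots\opt(k+\sigma)]$. By \cref{l:monotone} this range contains $\opt(k)$, so we obtain $\opt(k)$ and the value of $v_k$.

There are at most $g$ ranges, and consecutive ranges share one index. Their total size is thus at most $3g$. The ranges are determined by the non-decreasing sequence $\opt(2\sigma),\opt(4\sigma),\ldots,\opt(2g-2\sigma)$, which has fewer than $g$ terms, all in $[1\ldots2g+1]$. The key lists the differences of this sequence in unary.
\end{proof}

Suppose that the costs are separable. The weight of a labeled path is then the sum of an $S$-part and a $T$-part. A block contains $2^{O(g)}$ labeled paths, which we enumerate once. We precompute the $S$-part of each of them for every strip, and the $T$-part of each of them for every column of blocks. We also replace each path in the tables by its index in the enumeration. All this takes $O((N+M)\sqrt n)$ time.

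A distance in a block is now the sum of two stored numbers. By \cref{l:rounds}, a block is crossed in $O(g\log g)$ time, and a strip in $O(M\log g)$ time. This proves \cref{t:strips} for separable costs.

For general costs, a distance is an inner product of dimension $\Theta(g)$. The same algorithm would then spend more than $g^2$ time on a block. The next two subsections remove this overhead.

\subsection{Crossing Many Blocks Together}

We use the following bound on rectangular matrix multiplication. In the usual notation, it states that $\inf_\kappa(\omega(1,1,\kappa)-\kappa)=1$.

\begin{lemma}[Lotti and Romani~\cite{LR83}]\label{l:mm}
For every $\eps>0$ there is an integer $\kappa$ such that a real $g\times g$ matrix can be multiplied by a real $g\times g^\kappa$ matrix using $O(g^{\kappa+1+\eps})$ arithmetic operations.
\end{lemma}

\begin{lemma}\label{l:batch}
Suppose we are given $m\ge\sqrt n$ blocks of one strip, together with input values for all of them, finite in their first rows. Then their output values can be computed in $O(mg^{1+\eps}\log g)$ time.
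\end{lemma}
\begin{proof}
We run \cref{l:rounds} on all the blocks at once. In each round we bucket the blocks by their class and their key. There are $2^{O(g\log^2g)}$ buckets, and assigning a block to its bucket takes $O(g)$ time.

The blocks of a bucket share the strip and the class, so they share a table. They also share the key, so they request the same pairs. Discard the pairs with no path. The table gives a matrix $\Lambda$ with at most $3g$ rows and $D$ columns such that, for every block of the bucket, the requested distances are the entries of $\Lambda\,z(X)$. Here $X$ is the substring of $T$ that spans the block.

We arrange the vectors $z(X)$ of the bucket as the columns of matrices with $g^\kappa$ columns each, padding the last matrix with zeros. Since $D=O(g)$, multiplying $\Lambda$ by one such matrix takes $O(1)$ applications of \cref{l:mm}. A bucket with $b$ blocks thus costs $O(bg^{1+\eps}+g^{\kappa+1+\eps})$ time.

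Summed over the buckets, the first term is $O(mg^{1+\eps})$, and the second is $2^{O(g\log^2g)}\le\sqrt n\le m$. There are $O(\log g)$ rounds.
\end{proof}

\subsection{Crossing a Strip}

\cref{l:batch} needs the input values of many blocks at the same time. To supply them, we cut each strip into $m=M/g^3$ \emph{segments} of $g^2$ consecutive blocks. Segment $s$ is the rectangle between columns $(s-1)g^3$ and $sg^3$. Its \emph{left side} and \emph{right side} are the $g$ vertices of these two columns that lie below the first row of the strip.

We apply \cref{l:classes} a second time during preprocessing. Now the $X_i$ are the $N/g$ substrings of $S$ that span the strips, and the $Y_j$ are the $m$ substrings of $T$ that span the segments. Each segment of each strip then either has a table or has failed.

\para{The $\Sweep$ operation.}
This operation receives the values of the first row of a strip and, for each segment, arbitrary values in $\R\cup\{\infty\}$ for its left side. It computes the resulting output values of each segment, treating the segments as independent rectangles.

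It works in $g^2$ steps. In step $t$ it applies \cref{l:batch} to the $t$'th blocks of all $m$ segments. The first row of such a block is given. Its remaining inputs are given if $t=1$, and otherwise are outputs from step $t-1$. The total time is
\[
O(g^2\cdot m\,g^{1+\eps}\log g)=O(Mg^{\eps}\log g).
\]

\para{The $\Cross$ operation.}
Let $\lambda_s$ denote the vector of true values on the right side of segment $s$, which is also the left side of segment $s+1$. The vector $\lambda_0$, on the left side of segment $1$, is part of the input. We proceed in three phases.

\begin{enumerate}
\item Perform $\Sweep$ with the value $\infty$ on every left side. Let $r_s$ be the resulting vector on the right side of segment $s$.
\item For $s=1,\ldots,m$ in this order, compute $\lambda_s$ from $\lambda_{s-1}$. If segment $s$ has failed, apply~\eqref{eq:rec} to the whole segment. Otherwise, evaluate from its table the distance $\dist(u,v)$ for all $u$ on its left side and all $v$ on its right side, and set
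\begin{equation}\label{eq:join}
\lambda_s(v)=\min\Big\{r_s(v),\ \min_u\big(\lambda_{s-1}(u)+\dist(u,v)\big)\Big\}.
\end{equation}
\item Perform $\Sweep$ with the values $\lambda_{s-1}$ on the left side of each segment $s$. Return the resulting last row and last column of the strip.
\end{enumerate}

\para{Correctness.}
Every input of segment $s$ lies either in its first row or on its left side. The value $r_s(v)$ is the minimum in~\eqref{eq:io} over the inputs of the first kind. By induction on $s$, the second term of~\eqref{eq:join} is the minimum over the inputs of the second kind. So every $\lambda_s$ is correct. In the third phase every segment therefore receives its true input values, and produces its true output values.

\para{Complexity.}
The two sweeps take $O(Mg^\eps\log g)$ time per strip. In the second phase, a segment with a table needs at most $g^2$ inner products of dimension $O(g)$. This is $O(g^3)$ time per segment and $O(M)$ time per strip.

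A failed segment takes $O(g^4)$ time. Over all strips, the expected number of failed segments is at most $(N/g)\,m/g$, so they take $O(NM/g)$ expected time in total. Preprocessing and failed blocks also take $O(NM/g)$ expected time. This proves \cref{t:strips}.

\section{The Classification Data Structure}\label{sec:classes}

In this section we prove \cref{l:classes}. We first show how to decide the signs of most functions from a given family on many points at once. We then apply this to the comparisons made by a shortest path algorithm.

An affine function $h$ on $\R^D$ \emph{crosses} a tuple of points if it is positive at one of them and negative at another. We will use the following observation. Suppose that $z$ is a convex combination of the points of a tuple, with all coefficients positive, and that $h$ does not cross the tuple. Then $h(z)$ has the same sign as the sum of the values of $h$ on the tuple. In particular, this sign is the same for all such $z$.

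\begin{lemma}\label{l:simplex}
Fix a cube $K\subset\R^D$. Let $R$ be a list of $t$ affine functions, and let $\tau=t+2D$. To each $z\in K$ we can assign a tuple $\Delta_R(z)$ of at most $D+1$ points, independent of the order of $R$, such that:
\begin{enumerate}
\item $z$ is a convex combination of $\Delta_R(z)$ with positive coefficients, and no function of $R$ crosses $\Delta_R(z)$.
\item $\Delta_R(z)$ is computed in $\tau^{O(D)}$ time, and takes at most $(2\tau+1)^{2D}$ values as $z$ ranges over $K$.
\item For each $z$, there are at most $2D(D+1)$ entries of $R$ whose deletion changes $\Delta_R(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R^+$ consist of $R$ and the $2D$ affine functions that define the facets of $K$. For $y\in K$, let $A(y)$ be the affine subspace on which all functions of $R^+$ that vanish at $y$ are zero. Let $F(y)$ be the set of points $y'\in A(y)$ with $h(y)h(y')\ge0$ for all $h\in R^+$. Then $F(y)$ is a polytope contained in $K$, and it contains a neighborhood of $y$ in $A(y)$.

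Set $z_0=z$, and let $w_i$ be the lexicographically smallest point of $F(z_i)$. If $w_i=z_i$, stop. This happens exactly when $F(z_i)$ is a single point. Otherwise, let $z_{i+1}$ be the last point of $F(z_i)$ on the ray from $w_i$ through $z_i$. Then $z_i$ lies strictly between $w_i$ and $z_{i+1}$. Every function that vanishes at $z_i$ also vanishes at $z_{i+1}$, and at least one more function vanishes at $z_{i+1}$. Hence
\begin{equation}\label{eq:faces}
A(z_{i+1})\subsetneq A(z_i),\qquad z_i\notin A(z_{i+1}),\qquad F(z_{i+1})=F(z_i)\cap A(z_{i+1}).
\end{equation}
The process therefore stops at some $k\le D$, and we set $\Delta_R(z)=(w_0,\ldots,w_k)$.

\emph{Property 1.} We have $z_k=w_k$, and each earlier $z_i$ is a positive combination of $w_i$ and $z_{i+1}$. So $z$ is a positive combination of $w_0,\ldots,w_k$. All the $w_i$ lie in $F(z)$, on which no function of $R$ takes both signs.

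\emph{Property 2.} Each $w_i$ is a vertex of $F(z_i)$, so it can be found by trying all sets of $D$ functions of $R^+$. This gives the time bound.

The tuple is determined by the chain $F(z_0)\supset\cdots\supset F(z_k)$. The first polytope is determined by the signs of $R^+$ at $z$, and there are at most $(2\tau+1)^D$ such sign vectors (\cref{l:signs} in the appendix). By~\eqref{eq:faces}, $F(z_{i+1})$ is determined by $F(z_i)$ and by $\dim A(z_i)-\dim A(z_{i+1})$ functions of $R^+$ that cut $A(z_{i+1})$ out of $A(z_i)$. The rest of the chain is thus described by a sequence of $\dim A(z_0)\le D$ functions, each with one bit that says whether it ends a step. There are at most $(2\tau)^D$ such descriptions.

\emph{Property 3.} For each $i\le k$ we mark at most $2D$ entries of $R^+$.

First, we mark at most $D$ functions whose common zero set is $A(z_i)$. Second, consider the following convex subsets of $A(z_i)$: the set of points lexicographically smaller than $w_i$, and the halfspaces $\{y:h(z_i)h(y)\ge0\}$ for the functions $h\in R^+$ with $h(z_i)\ne0$. These sets have no common point. By Helly's theorem, at most $D+1$ of them already have no common point. The first set must be among these, since all the halfspaces contain $w_i$. We mark the at most $D$ functions that define the others.

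Now delete an unmarked entry of $R$, and assume inductively that $z_i$ is unchanged. By the first group of marks, $A(z_i)$ is unchanged. The polytope $F(z_i)$ may grow. It still contains $w_i$, and by the second group of marks it contains no smaller point. So $w_i$ is unchanged, and so is the decision to stop.

If $i<k$, then by~\eqref{eq:faces} one of the marked functions that define $A(z_{i+1})$ is nonzero at $z_i$. Along the ray, this function changes sign at $z_{i+1}$. The ray therefore still leaves $F(z_i)$ at $z_{i+1}$, which completes the induction.
\end{proof}

\begin{lemma}\label{l:sample}
Let $H$ be a nonempty multiset of affine functions, and let $R$ consist of $t$ independent uniform samples from $H$. For every $z\in K$, the expected number of members of $H$ that cross $\Delta_R(z)$ is at most $2D(D+1)|H|/(t+1)$.
\end{lemma}
\begin{proof}
Draw one more sample $h$, and let $R'$ be $R$ followed by $h$. If $h$ crosses $\Delta_R(z)$, then $\Delta_{R'}(z)\neq\Delta_R(z)$ by Property~1. That is, deleting the last entry of $R'$ changes the tuple. The $t+1$ entries of $R'$ are exchangeable, so by Property~3 this has probability at most $2D(D+1)/(t+1)$.
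\end{proof}

\para{A shortest path program with few rounds.}
Fix $Y_j$. We describe a program $\Pi_j$ that computes a table for the rectangle spanned by $Y_j$ and an unknown sequence $X$. The program accesses $X$ only by asking for the signs of linear functions at $z(X)$.

In its first round, $\Pi_j$ asks for the signs of all tests on all pairs of a letter of $X$ and a letter of $Y_j$. It then knows the correct label of every edge. Thus it knows the weight of any path as a linear function of $z(X)$.

The program continues by repeated squaring. After $r$ further rounds it holds, for all vertices $u,v$ of the rectangle, a shortest path from $u$ to $v$ among those with at most $2^r$ edges, if one exists. For $r=0$ these are the single edges and the empty paths. In each round, the candidates for $(u,v)$ are the concatenations of the current paths for $(u,y)$ and $(y,v)$, over all vertices $y$. The program asks for the sign of the difference between the weights of every two candidates. It keeps a lightest candidate, breaking ties by a fixed order of the vertices $y$.

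A path has at most $g+g^3$ edges, and the rectangle has $O(g^4)$ vertices. So $\Pi_j$ has $\rho=O(\log g)$ rounds, asks about at most $Q=g^{O(1)}$ functions in each round, and runs in $g^{O(1)}$ time. Its questions and its output are determined by $Y_j$ and by the answers it receives.

\para{Running all programs on all points.}
Let $K$ be a cube containing $z(X_1),\ldots,z(X_p)$, and let $t=2D(D+1)Q\rho g=g^{O(1)}$. We simulate the programs round by round while refining a partition of the $X_i$. For each class, every program is either \emph{alive} or failed. We maintain the invariant that a program that is alive for a class has received, in all previous rounds, answers that are correct for every member of the class. Initially there is a single class, and all programs are alive.

In each round we treat every class $C$ as follows.

\begin{enumerate}
\item Let $H$ be the multiset of functions asked in this round by the programs alive for $C$. Then $|H|\le qQ$. If $H$ is empty, there is nothing to do. Otherwise, draw a list $R$ of $t$ independent uniform samples from $H$.
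\item Split $C$ into new classes according to the tuple $\Delta_R(z(X))$. Each new class inherits the states of all the programs.
\item For each new class and each program alive for it, check whether one of the functions it asks about crosses the tuple of the class. If so, the program fails for this class. Otherwise, read the signs of its functions from the tuple and give them to the program.
\end{enumerate}

By Property~1 of \cref{l:simplex} and the observation preceding that lemma, the answers in the third step are correct for every member of the new class. So the invariant is maintained. After $\rho$ rounds, the output of each program that is alive for a class is a valid table for that class. This is the first guarantee of \cref{l:classes}.

For the second guarantee, fix $X_i$ and a round, and condition on the earlier rounds. Each program that fails for the class of $X_i$ in this round contributes a member of $H$ that crosses $\Delta_R(z(X_i))$. By \cref{l:sample}, the expected number of such programs is at most
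\[
\frac{2D(D+1)\,qQ}{t+1}\le\frac{q}{\rho g}.
\]
Summing over the $\rho$ rounds and the $p$ sequences gives $pq/g$.

\para{Complexity.}
Here $\tau=t+2D=g^{O(1)}$. In each round a class splits into at most $(2\tau+1)^{2D}=2^{O(g\log g)}$ classes. After $\rho=O(\log g)$ rounds there are thus $2^{O(g\log^2g)}$ classes.

In each round, every $X_i$ takes $2^{O(g\log g)}$ time to compute its tuple and to compare it with the tuples already found in its class. Every pair of a class and a program takes $g^{O(1)}$ time. The total is $(p+q)2^{O(g\log^2g)}$, which completes the proof of \cref{l:classes}.

\appendix
\section{Missing proofs}

\para{Proof of \cref{l:monotone}.}
Write $x_a$ for the value of $u_a$ and $y_k$ for the value of $v_k$. Suppose that $k<k'$, but $a=\opt(k)$ is larger than $a'=\opt(k')$. Take shortest paths from $u_a$ to $v_k$ and from $u_{a'}$ to $v_{k'}$. The block is a plane graph, and the endpoints of the two paths alternate along its boundary. So the paths share a vertex. Exchanging their suffixes at this vertex gives
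\[
\big(x_{a'}+\dist(u_{a'},v_k)\big)+\big(x_a+\dist(u_a,v_{k'})\big)\le y_k+y_{k'}.
\]
All these quantities are finite, and the second summand on the left is at least $y_{k'}$. The first summand is therefore at most $y_k$. Hence $u_{a'}$ also attains the minimum for $v_k$, which contradicts the minimality of $a$.

\begin{lemma}\label{l:signs}
Any $\tau$ affine functions on $\R^D$ realize at most $(2\tau+1)^D$ vectors of signs in $\{-,0,+\}^\tau$.
\end{lemma}
\begin{proof}
Let $f(\tau,D)$ be the largest possible number of sign vectors, so $f(0,D)=f(\tau,0)=1$. The points with a given sign vector on the first $\tau-1$ functions form a convex set. The last function splits this set into at most three parts. It can do so only if it is non-constant and its zero set, a hyperplane, meets the set. Hence $f(\tau,D)\le f(\tau-1,D)+2f(\tau-1,D-1)$. By induction, this is at most $(2\tau-1)^{D-1}(2\tau+1)\le(2\tau+1)^D$.
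\end{proof}

\end{document}
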